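\documentclass{amsart}
\usepackage[letterpaper, margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\Pb}{\mathbb P}
\newcommand{\Vb}{\mathbb V}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bt}{\mathbf t}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\mcf}{\mathcal F}
\newcommand{\mco}{\mathcal O}
\newcommand{\mcu}{\mathcal U}
\newcommand{\Sol}{\mathrm{Sol}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ev}{ev}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{question}[definition]{Question}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
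\newtheorem{corollary}[definition]{Corollary}

\title{Dense solvable points on smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'omez-Gonz\'ales and Wolfson gave a polynomial bound on $N$ beyond which a general intersection of quadrics, cubics and quartics in $\Pb^N$ has a dense set of solvable points. We prove that in characteristic $0$ their bound suffices for every smooth complete intersection. A singular locus of dimension $s$ raises the bound by $s+1$, and this dependence on $s$ is sharp. We also treat linear subspaces, equations of any degree $d$, and fields of characteristic greater than $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field with solvable closure $k^{\Sol}$, and let $X\subseteq\Pb^N_k$ be cut out by $m_2$ quadrics, $m_3$ cubics and $m_4$ quartics. Put $a=m_3+\binom{m_4}{2}$ and $b=m_2+m_3m_4+2\binom{m_4+1}{3}$, and define
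\begin{equation}\label{e:P}
\begin{split}
P(m_2,m_3,m_4)={}&\Big\lceil\tfrac12\big(b+\tbinom a2\big)^2\Big\rceil+\tfrac13a(a^2+3b+2)\\
&+m_2m_4+m_3\tbinom{m_4+1}{2}+\tfrac18m_4(m_4+3)(m_4^2-m_4+2).
\end{split}
\end{equation}
Suppose that $k$ has characteristic other than $2$ and $3$, and that $N\ge P(m_2,m_3,m_4)$. G\'omez-Gonz\'ales and Wolfson \cite[Theorem 1.2 and \S5.4]{GW} prove that $X(k^{\Sol})$ is then non-empty, and that it is Zariski dense if the equations are general. (Their degree $8$ polynomial is obtained from $P$ by rounding up.) Density fails for certain cones \cite[Remark 1.3]{GW}, which leaves the following.

\begin{question}
Which intersections in this range have a dense set of solvable points?
\end{question}

For equations $f_1,\dots,f_r$ of $X$, let $s$ be the dimension of the set of points of $X$ at which $\nabla f_1,\dots,\nabla f_r$ are linearly dependent, with $s=-1$ if there are none. For a complete intersection this set is the singular locus.

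\begin{theorem}[Density of solvable points]\label{t:points}
Let $k$ have characteristic $0$, and let $X\subseteq\Pb^N_k$ be cut out by $m_2$ quadrics, $m_3$ cubics and $m_4$ quartics. If
\[
N\ge P(m_2,m_3,m_4)+s+1,
\]
then $X(k^{\Sol})$ is dense in $X$. In particular, this holds for \emph{every} smooth complete intersection with $N\ge P(m_2,m_3,m_4)$.
\end{theorem}

For example, the theorem covers all smooth complete intersections of three quadrics in $\Pb^5$, of two cubics in $\Pb^5$, and of two quartics in $\Pb^{10}$.

\begin{remark}
The dependence on $s$ is exact. Suppose that solvable points are not dense on a smooth complete intersection in $\Pb^n$. Then they are not dense on the cone over it in $\Pb^{n+s+1}$, whose singular locus has dimension $s$. Conversely, Lemma~\ref{l:elem}\ref{i:sing} shows that any bound valid for smooth intersections is valid for singular ones after adding $s+1$.
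\end{remark}

There is a corresponding statement for the Fano scheme $\mcf(j,X)$ of $j$-planes. This scheme contains an open subset $\mcf^\circ(j,X)$ of \emph{free} planes (Definition~\ref{d:free}), which for $j=1$ are the free lines in the usual sense.

\begin{theorem}[Density of solvable $j$-planes]\label{t:planes}
Let $k$ have characteristic $0$, and let $X\subseteq\Pb^N_k$ be a smooth complete intersection of $m_2$ quadrics, $m_3$ cubics and $m_4$ quartics. If
\[
N\ge P\big(m_2+jm_3+\tbinom{j+1}2m_4,\ m_3+jm_4,\ m_4\big)+j+jm_2+\tbinom{j+1}2m_3+\tbinom{j+2}3m_4,
\]
then $\mcf^\circ(j,X)$ is non-empty and its $k^{\Sol}$-points are dense.
\end{theorem}

This is the bound that \cite[Theorem 1.4]{GW} obtains for general $X$. When $\mcf(j,X)$ is irreducible, we get density in all of $\mcf(j,X)$.

The method also works for higher degrees and in positive characteristic.

\begin{theorem}[Arbitrary degree]\label{t:all}
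Let $d\ge2$. Put $c=1$ if $k$ has characteristic $0$, and $c=5$ if $k$ has characteristic greater than $d$. Let $X\subseteq\Pb^N_k$ be cut out by $r$ forms of degree at most $d$. Then $X(k^{\Sol})$ is dense in $X$ whenever
\[
N\ge 2c\Big(\frac r2+1\Big)^{2^{d-1}}+s+1 .
\]
\end{theorem}

Wooley \cite{Wooley2016} proved that the varieties in the next statement have a solvable point. We obtain density under the same hypothesis.

\begin{corollary}\label{c:wooley}
Let $k$ have characteristic $0$, and let $X$ be a smooth, geometrically irreducible subvariety of $\Pb^N_k$ with $\dim X\ge2^{2^{\deg X}}$. Then $X(k^{\Sol})$ is dense in $X$.
\end{corollary}

The closest earlier results concern Brauer fields, which include $k^{\Sol}$ in characteristic $0$. Bik, Draisma and Snowden \cite{BDS} proved density for systems of sufficiently large strength. Lampert \cite{Lampert} made this effective: $r$ forms of degree $d$ have a dense set of zeros once their Birch rank exceeds $C_d\,r^{2^{d-1}}$. Density on smooth intersections with this exponent of $r$ is therefore due to him. For a solvably closed field, his constant satisfies $C_4>10^{37}$ and $C_d\ge2^{(1+\sqrt5)^{d-2}}$. In characteristic $0$, our coefficient of $r^{2^{d-1}}$ is $2^{1-2^{d-1}}$, which is $1/128$ for quartics. Over number fields the circle method gives much smaller exponents; see \cite{FM,RM,DW}. Our results are uniform in the field.

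\medskip
We follow Sylvester's obliteration algorithm \cite{Sylvester}, as organized in \cite{GW}; related recursions appear in \cite{Wooley1998}. One drops an equation of $X$ to get a larger variety $Z$, finds a solvable line in $Z$ through its polars at a point, and solves the dropped equation on that line. Instead of working over the parameter space of all equations, we run this induction on individual smooth varieties. Two standard facts about rational curves \cite[II.3]{Kollar} make this possible. Lines through a general point of a smooth variety are free, so the polar system is again smooth. A general free line misses any given subset of codimension $2$, so the point we construct can be kept off any proper closed subset of $X$. Similar control of spaces of lines is used in work on unirationality \cite{BR,Cheng}.

Some care is needed to lose nothing in the bound, because $Z$ may have isolated singularities. These are harmless unless $Z$ is a cone, and in that case we use the rulings of the cone. For forms of higher degree we need lines on which the dropped form is a binomial, and we control these through the free lines of a cyclic cover of $Z$.

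\begin{remark}
We do not lower the degree of $P$, and we do not treat characteristics $p\le d$. Any smaller bound in Theorem~\ref{t:points}, valid over all fields of characteristic $0$, would also lower the bound for existence. Indeed, any system over $k$ deforms to a smooth one over $k(t)$, and a solvable point specializes to a solvable point.

The lower bounds known to us are only linear. For $m\ge5$, the group $\{c\in(\Zb/d)^m:\sum c_i=0\}\rtimes A_m$ is perfect. A Galois extension of $k$ with this group is linearly disjoint from $k^{\Sol}$, and contains fields $k\subset L\subset E$ with $[L:k]=m$ and $[E:L]=d$. The norm from $E$ to $L$ then gives $m$ forms of degree $d$ in $dm$ variables with no non-trivial solvable zero.
\end{remark}

\section{Preliminaries}

\subsection{Notation}
Let $K$ be a field. Closed sets, dimensions and the word ``general'' refer to an algebraic closure $\bar K$, and $\dim\emptyset=-1$. We write $\Pb^N=\Pb(V)$ and use the same letter for a point and a vector representing it.

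\begin{definition}
A \emph{system of type} $\bm=(m_1,m_2,\dots)$ on $\Pb^N$ is a tuple $\bff=(f_1,\dots,f_r)$ of forms of degrees $d_1,\dots,d_r\ge1$, of which $m_e$ have degree $e$. The zero form is allowed in each degree. We let $\Sing(\bff)$ be the set of points of $\Vb(\bff)$ at which the $\nabla f_i$ are linearly dependent, and put $s(\bff)=\dim\Sing(\bff)$. The system is \emph{smooth} if $s(\bff)=-1$.
\end{definition}

\begin{lemma}\label{l:basic}
Let $\bff$ be a system of $r$ forms on $\Pb^N$, and let $X=\Vb(\bff)$.
\begin{enumerate}[label=(\alph*)]
\item If $s(\bff)<N-r$, then $X$ is a non-empty reduced complete intersection of dimension $N-r$.
\item\label{i:irr} If $s(\bff)\le N-r-2$, then $X$ is geometrically irreducible.
\item\label{i:drop} If $\bg$ is obtained from $\bff$ by deleting one form, then $s(\bg)\le s(\bff)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), every component has dimension at least $N-r$, and so contains a point where the gradients are independent. In (b), $X$ is a complete intersection of positive dimension, hence connected, and it is normal by Serre's criterion. For (c), if $f$ is the deleted form, then $\Sing(\bg)\cap\Vb(f)\subseteq\Sing(\bff)$.
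\end{proof}

\subsection{Combinatorics}
Write $|\bm|=\sum m_e$, let $\be_d$ be the type of one form of degree $d$, and order types entrywise. As in \cite{GW}, let $\bm^1$ be the type whose $e$th entry is $\sum_{i\ge e}m_i$, and put $\bm^0=\bm$ and $\bm^{j+1}=(\bm^j)^1$. Then $\bm\le\bm^1$ and $|\bm^1|=\sum d_i$. Induction on $j$ gives
\begin{equation}\label{e:mj}
(0,m_2,m_3,m_4)^j=\big(jm_2+\tbinom{j+1}2m_3+\tbinom{j+2}3m_4,\ m_2+jm_3+\tbinom{j+1}2m_4,\ m_3+jm_4,\ m_4\big).
\end{equation}

For arbitrary degrees we use the function $\phi(u)=u(u+3)/2$ on non-negative integers. It satisfies $\phi(u)\ge2u$ and $\phi(u)-\phi(u-1)=u+1$. Given $\bm$, set $u_i(\bm)=0$ for large $i$, and
\[
u_i(\bm)=m_i+\phi\big(u_{i+1}(\bm)\big)\qquad(i\ge1).
\]

\begin{lemma}\label{l:comb}
Let $\bm$ be a type with $m_e=0$ for $e>d$, and put $r=|\bm|$ and $u_i=u_i(\bm)$.
\begin{enumerate}[label=(\alph*)]
\item\label{i:c1} We have $u_1\le2(r/2+1)^{2^{d-1}}$.
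\item\label{i:c2} If $m_1=0$, then $r\le u_2$ and $|\bm^1|\le2u_2$. If also $d\ge3$ and $m_d>0$, then $r<u_2$.
\item\label{i:c3} If $d\ge2$ and $m_d>0$, then $u_2(\bm^1-\be_d)\le u_2-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\phi(x)+y\le\phi(x+y)$, downward induction shows that $u_i$ is at most the $(d-i)$th iterate of $\phi$ at $m_i+\dots+m_d$. Part (a) follows because $\phi(u)/2+1\le(u/2+1)^2$.

From $\phi(u)\ge2u$ we get $u_i\ge\sum_{e\ge i}2^{e-i}m_e$, which gives (b).

For (c), put $u_i'=u_i(\bm^1-\be_d)$, so that $u_d'=u_d-1$. If $i<d$ and $u'_{i+1}\le u_{i+1}-1$, then
\[
u_i'=m_i+\sum_{e>i}m_e+\phi(u'_{i+1})\le m_i+u_{i+1}+\phi(u_{i+1}-1)=u_i-1.\qedhere
\]
\end{proof}

\section{Geometric constructions}

In this section $\bff$ is a system of $r$ forms of type $\bm$ on $\Pb^N$, and $X=\Vb(\bff)$.

\subsection{Polar systems and free planes}
For a form $f$ of degree $d$, write $f(v+x)=\sum_{a=0}^df^{(a)}(v;x)$, where $f^{(a)}$ has degree $a$ in $x$. Let $v\in X$, and choose a hyperplane $H\subset V$ not containing $v$. The \emph{polar system} at $v$ is
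\[
\bff_v=\big(f_i^{(a)}(v;\cdot)|_H\big)_{1\le i\le r,\ 1\le a\le d_i}.
\]
It has type $\bm^1$ on $\Pb(H)\cong\Pb^{N-1}$, and it is defined over $K$ if $\bff$, $v$ and $H$ are. The map $\Lambda'\mapsto\langle v,\Lambda'\rangle$ identifies the $(j-1)$-planes in $\Vb(\bff_v)$ with the $j$-planes in $X$ through $v$.

\begin{definition}\label{d:free}
Let $\Lambda=\Pb(U)$ be a $j$-plane in $X$. We call $\Lambda$ \emph{free} if the linear map
\[
\mu_\Lambda\colon V\to\bigoplus_{i=1}^r\Sym^{d_i-1}U^*,\qquad w\mapsto\big((\partial_wf_i)|_U\big)_i,
\]
is surjective. The free planes form an open subscheme $\mcf^\circ(j,X)\subseteq\mcf(j,X)$.
\end{definition}

A point of $X$ is free exactly when it lies outside $\Sing(\bff)$. Evaluating $\mu_\Lambda$ at points of $\Lambda$ shows that a free plane misses $\Sing(\bff)$.

\begin{lemma}\label{l:polarfree}
A plane $\Lambda=\langle v,\Lambda'\rangle$ is free for $\bff$ if and only if $\Lambda'$ is free for $\bff_v$. In particular, $\Sing(\bff_v)$ is the set of non-free lines through $v$.
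\end{lemma}
\begin{proof}
We have $\mu_\Lambda(v)=0$, because each $f_i$ vanishes on $\Lambda$ and $v\in\Lambda$. For $w\in H$ and $x\in\Lambda'$,
\[
(\partial_wf_i)(tv+x)=\sum_{a=1}^{d_i}t^{d_i-a}\,\partial_wf_i^{(a)}(v;x),
\]
where the derivatives on the right are taken in $x$. Separating powers of $t$ identifies $\mu_\Lambda|_H$ with $\mu_{\Lambda'}$.
\end{proof}

\begin{lemma}\label{l:ev}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item\label{i:open} The union of the planes in a non-empty open subset of $\mcf^\circ(j,X)$ is a non-empty open subset of $X$.
\item\label{i:avoid} If $W\subset X$ is closed and $\dim W<N-r-j$, then the planes missing $W$ form a dense open subset of $\mcf^\circ(j,X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mcu$ be the universal plane over $\mcf^\circ(j,X)$. We claim that the evaluation map $\ev\colon\mcu\to X\setminus\Sing(\bff)$ is smooth.

Consider the scheme of bases $(x_0,\dots,x_j)$ of free planes. It is cut out locally by the coefficients of the forms $f_i(t_0x_0+\dots+t_jx_j)$, and the coefficient of $t_0^{d_i}$ is $f_i(x_0)$. The differential of these forms with respect to $x_1,\dots,x_j$ is
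\[
(w_1,\dots,w_j)\mapsto\sum_{l\ge1}t_l\,\mu_\Lambda(w_l).
\]
By freeness, its image consists of all tuples of forms with no $t_0^{d_i}$ terms. The Jacobian criterion shows that the map taking a basis to $x_0\in X$ is smooth. The scheme of bases is smooth and surjective over $\mcu$, so the claim follows.

Smooth maps are open, which gives (a). The target of $\ev$ is smooth of dimension $N-r$, so in (b) the set $\ev^{-1}(W)$ has codimension greater than $j$ in $\mcu$. As $\mcu$ is a $\Pb^j$-bundle, this set cannot dominate a component of $\mcf^\circ(j,X)$.
\end{proof}

\subsection{Lines through a general point}
Part (a) below is classical. Part (b) replaces it in positive characteristic, by the device of restricting to a diagonal that is also used in \cite[\S4]{Lampert}.

\begin{prop}\label{p:general}
Suppose that $s(\bff)<N-r$.
\begin{enumerate}[label=(\alph*)]
\item\label{i:zero} In characteristic $0$, there is a dense open $X^\circ\subseteq X$ such that every line in $X$ that meets $X^\circ$ and misses $\Sing(\bff)$ is free.
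\item\label{i:p} Suppose that $r\ge1$ and that the characteristic is $p$, with $2\le d_i<p$ for all $i$. Then there is a dense open $X^\circ\subseteq X$ such that
\[
s(\bff_v)\le s(\bff)+2r+|\bm^1|-2\qquad\text{for all }v\in X^\circ.
\]
\end{enumerate}
\end{prop}
\begin{proof}
(a) For a line $\ell\subset X\setminus\Sing(\bff)$ there is an exact sequence
\[
0\to N_{\ell/X}\to\mco(1)^{N-1}\to\bigoplus_i\mco(d_i)\to0.
\]
Twisting by $\mco(-1)$ shows that the cokernel of $\mu_\ell$ is $H^1(N_{\ell/X}(-1))$.

Let $C$ be an irreducible component, with its reduced structure, of the variety of pairs $(v,\ell)$ with $v\in\ell\subset X\setminus\Sing(\bff)$ and $\ell$ not free. Suppose that $C$ dominates a component of $X$. By generic smoothness, the tangent space at a general $(v,\ell)\in C$ surjects onto $T_vX$. Hence global sections generate $N_{\ell/X}$ at $v$. Every summand of this bundle then has non-negative degree, so $\ell$ is free, a contradiction. We take $X^\circ$ to be the complement of the closures of the images of all such $C$.

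(b) Put $s=s(\bff)$ and $D=|\bm^1|$, and write
\[
\nabla f_i(v+tx)=\sum_{a=0}^{d_i-1}G_{i,a}(v,x)\,t^a.
\]
A line $\langle v,x\rangle\subset X$ fails to be free exactly when the $D$ covectors $G_{i,a}(v,x)$ are dependent.

Fix a non-zero tuple $\lambda=(\lambda_{i,a})$, and let $\Gamma\subseteq V\times V$ be defined by $\sum\lambda_{i,a}G_{i,a}=0$. Let $e$ be the largest $d_i$ for which some $\lambda_{i,a}$ is non-zero. Let $\Gamma'$ be the cone defined by keeping only the terms with $d_i=e$. The points at infinity of $\Gamma$ lie in $\Pb(\Gamma')$, so $\dim\Gamma\le\dim\Gamma'$.

When $d_i=e$ we have $G_{i,a}(v,\theta v)=\binom{e-1}{a}\theta^a\nabla f_i(v)$, and these binomial coefficients are non-zero because $e<p$. For a suitable $\theta\in\bar K$, the intersection $\Gamma'\cap\{x=\theta v\}$ is therefore isomorphic to $\{\nabla g=0\}$, where $g$ is a non-trivial linear combination of the $f_i$ of degree $e$. The cone $\{\nabla g=0\}$ meets the affine cone over $X$ inside the affine cone over $\Sing(\bff)$, so its dimension is at most $s+1+r$. Thus $\dim\Gamma\le(N+1)+(s+1+r)$.

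Letting $\lambda$ vary in $\Pb^{D-1}$, the pairs $(v,x)$ with dependent $G_{i,a}$ form a set of dimension at most $N+1+s+r+D$. The affine cone over $X$ has pure dimension $N+1-r$, so the fiber over a general point $v$ of it has dimension at most $s+2r+D$. Each non-free line through $v$ contributes a $2$-dimensional set of vectors $x$ to this fiber. Lemma~\ref{l:polarfree} now gives the result.
\end{proof}

\section{Solvable \texorpdfstring{$j$}{j}-planes via free lines}

From now on $K=k^{\Sol}$ and all systems are defined over $K$. In characteristic $p$ we consider only forms of degree less than $p$. The field $K$ is infinite, and it contains $d$th roots of all its elements for each degree $d$ under consideration. In characteristic $0$, every polynomial of degree at most $4$ over $K$ splits.

\subsection{The function \texorpdfstring{$h$}{h}}
\begin{definition}
Let $h(\bm)$ be the least integer $N_0\ge|\bm|$ such that, for every $N\ge N_0$ and every smooth system of type $\bm$ on $\Pb^N$, the $K$-points of its zero locus are dense. If there is no such integer, put $h(\bm)=\infty$.
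\end{definition}

\begin{lemma}\label{l:elem}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item\label{i:sing} If $\bff$ has type $\bm$ and $N\ge h(\bm)+s(\bff)+1$, then $K$-points are dense in $\Vb(\bff)$.
\item\label{i:mono} If $\bm\le\bn$, then $h(\bm)\le h(\bn)$.
\item\label{i:lin} We have $h(\mathbf 0)=0$ and $h(\bm+\be_1)\le h(\bm)+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Put $s=s(\bff)$. By Lemma~\ref{l:basic}, $X=\Vb(\bff)$ has pure dimension at least $s+1$. Let $U\subseteq X$ be a non-empty open set. A general linear subspace $L$ of codimension $s+1$ misses $\Sing(\bff)$, is transverse to $X$, and meets $U$. Since $K$ is infinite, we can choose $L$ over $K$. Then $\bff|_L$ is smooth, so $U\cap L$ contains a $K$-point.

(b) Let $\bff$ be smooth of type $\bm$ with $N\ge h(\bn)\ge|\bn|$, and let $U\subseteq\Vb(\bff)$ be a non-empty open set. Adjoin general forms over $K$ to reach type $\bn$. By Bertini's theorem the new system is smooth, and its zero locus meets $U$. So $U$ contains a $K$-point.

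(c) The first statement is clear. For the second, restrict to the hyperplane defined by the linear form.
\end{proof}

\subsection{Obliteration lemmas}

\begin{lemma}[Planes from points]\label{l:planes}
Assume characteristic $0$. Let $\bff$ have type $\bm$, put $X=\Vb(\bff)$, and let $N\ge h(\bm^j)+j$. Suppose that one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\bff$ is smooth;
\item $j\ge1$, $s(\bff)=0$, and $X$ is geometrically irreducible and not a cone.
\end{enumerate}
Then $\mcf^\circ(j,X)$ is non-empty and its $K$-points are dense.
\end{lemma}
\begin{proof}
We induct on $j$. The case $j=0$ is the definition of $h$, so let $j\ge1$. Since $N\ge h(\bm)+1$, the set $X(K)$ is dense by Lemma~\ref{l:elem}\ref{i:sing}.

Take $X^\circ$ as in Proposition~\ref{p:general}\ref{i:zero}. In case (ii), the lines of $X$ through any one singular point sweep out a proper closed subset, and we remove these finitely many subsets from $X^\circ$. Now every line through a point $v\in X^\circ$ is free, so $\bff_v$ is smooth by Lemma~\ref{l:polarfree}.

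Let $v\in X^\circ(K)$. The system $\bff_v$ has type $\bm^1$, and $N-1\ge h((\bm^1)^{j-1})+j-1$. By induction and Lemma~\ref{l:polarfree}, there are free $j$-planes through $v$, and the $K$-rational ones are dense among them.

Finally, let $U\subseteq\mcf^\circ(j,X)$ be a non-empty open set. By Lemma~\ref{l:ev}\ref{i:open}, some member of $U$ passes through a point $v\in X^\circ(K)$. The members of $U$ through $v$ form a non-empty open set of free planes through $v$, so one of them is defined over $K$.
\end{proof}

\begin{lemma}[Obliteration in degree at most four]\label{l:low}
Assume characteristic $0$, and let $\bn$ be a type with $n_1=0$.
\begin{enumerate}[label=(\alph*)]
\item\label{i:one} For $d\in\{2,3,4\}$, we have $h(\bn+\be_d)\le h(\bn^1)+1$.
\item\label{i:two} If $\bn$ consists of quadrics only, then $h(\bn+2\be_2)\le h(\bn^2)+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each part, let $X\subseteq\Pb^N$ be defined by a smooth system of the type on the left, with $N$ at least the number on the right. Put $n=|\bn|$. Then $N\ge2n+1$ in (a) and $N\ge3n+2$ in (b). If $\dim X=0$, it follows that $n=0$. In that case $X$ has degree at most $4$, and all its points are defined over $K$. Otherwise $X$ is geometrically irreducible, and it suffices to find a $K$-point outside a given proper closed subset $W\subset X$.

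(a) Write the system as $(\bg,f)$ with $\bg$ of type $\bn$, and put $Z=\Vb(\bg)$. Then $s(\bg)\le0$ by Lemma~\ref{l:basic}\ref{i:drop}, and $\dim W\le\dim Z-2$. We will find a $K$-line $\ell\subseteq Z$ missing $W$. The binary form $f|_\ell$ then has a zero over $K$, which is the required point.

If $\bg$ is smooth, such a line exists by Lemmas~\ref{l:planes} and~\ref{l:ev}\ref{i:avoid}. If $s(\bg)=0$, then $n\ge1$ and $\dim Z\ge2$, so $Z$ is geometrically irreducible by Lemma~\ref{l:basic}\ref{i:irr}. The same two lemmas then apply, unless $Z$ is a cone.

Suppose that $Z$ is a cone. Its vertices form a linear subspace. This subspace lies in the finite set $\Sing(\bg)$, because $Z$ is reduced of degree greater than $1$. So there is a single vertex $z$, and it is defined over $K$ by Galois invariance. Also $z\notin X$, since $(\bg,f)$ is smooth. The lines joining $z$ to $W$ sweep out a closed set of dimension less than $\dim Z$. Since $N\ge h(\bn)+1$, Lemma~\ref{l:elem}\ref{i:sing} gives a point $v\in Z(K)$ outside this set and different from $z$. Take $\ell=\langle z,v\rangle$.

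(b) Choose a general $K$-basis $(\bg,q_1,q_2)$ of the span of the equations. The gradients of $\bg$ are independent along $X$ by assumption, and on $\Vb(\bg)\setminus X$ by Bertini's theorem. So $\bg$ is smooth. Since $W$ has codimension at least $3$ in $\Vb(\bg)$, Lemmas~\ref{l:planes} and~\ref{l:ev}\ref{i:avoid} give a $K$-plane $\Pi\subseteq\Vb(\bg)$ of dimension $2$ missing $W$.

By solving a cubic equation, we find a non-trivial $K$-linear combination of $q_1$ and $q_2$ that is degenerate on $\Pi$. By solving a quadratic equation, we find a $K$-line in $\Pi$ on which this combination vanishes. A second generator of the pencil has a $K$-rational zero on that line, and this zero lies in $X\setminus W$.
\end{proof}

\begin{lemma}[Obliteration via a cyclic cover]\label{l:high}
Let $\bm$ be a type with $m_1=0$ and $m_d>0$. Then
\[
h(\bm)\le h(\bm^1-\be_d)+\varepsilon,\qquad
\varepsilon=\begin{cases}2&\text{in characteristic }0,\\ 2|\bm|+|\bm^1|&\text{in characteristic }p.\end{cases}
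\]
\end{lemma}
\begin{proof}
Let $N\ge h(\bm^1-\be_d)+\varepsilon$, and let $X\subseteq\Pb^N$ be defined by a smooth system $(\bg,f)$ of type $\bm$, with $\deg f=d$. Then $\dim X\ge1$, so it suffices to find a $K$-point outside a given proper closed subset $W\subset X$. Put $Z=\Vb(\bg)$. As $s(\bg)\le0$ and $\bm-\be_d\le\bm^1-\be_d$, Lemma~\ref{l:elem} shows that $Z(K)$ is dense in $Z$.

\medskip\noindent\textbf{The cover.}
Introduce a new variable $y$, and let $\hat Z\subseteq\Pb^{N+1}$ be defined by the system $\hat\bff=(\bg,f-y^d)$, which has type $\bm$. Forgetting $y$ gives a finite surjection $\pi\colon\hat Z\to Z$. No point of $\Sing(\hat\bff)$ has $y=0$, because $(\bg,f)$ is smooth. At a point with $y\ne0$, a relation among the gradients cannot involve $f-y^d$. So $\Sing(\hat\bff)$ lies over $\Sing(\bg)$ and is finite.

By Proposition~\ref{p:general}, there is a dense open $\hat Z^\circ\subseteq\hat Z\cap\{y\ne0\}$ such that
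\[
s(\hat\bff_{\hat v})\le\varepsilon-2\qquad\text{for all }\hat v\in\hat Z^\circ.
\]
In characteristic $0$ this holds because only finitely many lines through $\hat v$ meet $\Sing(\hat\bff)$.

We form these polar systems on the hyperplane $\{y=0\}=\Pb^N$. With $v=\pi(\hat v)$, the system $\hat\bff_{\hat v}$ consists of the forms $g_i^{(a)}(v;x)$ for $1\le a\le\deg g_i$ and $f^{(a)}(v;x)$ for $1\le a\le d$. Its zero locus has dimension at least $N-|\bm^1|\ge\varepsilon-1$. It is therefore not contained in $\Sing(\hat\bff_{\hat v})$, and so $\hat Z$ contains free lines.

\medskip\noindent\textbf{The choice of $v$.}
The set $\pi^{-1}(W)$ has codimension at least $2$ in $\hat Z$. By Lemma~\ref{l:ev}, the free lines missing it cover a non-empty open subset of $\hat Z$. Intersect this subset with $\hat Z^\circ$. The image of the result contains a non-empty open subset of $Z$, and hence a $K$-point $v$.

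Thus $v\in Z(K)$ has a lift $\hat v\in\hat Z^\circ$ lying on a line of $\hat Z$ that misses $\pi^{-1}(W)$. Let $x_0$ be the point where this line meets $\{y=0\}$. Then $x_0\in\Vb(\hat\bff_{\hat v})$, and the line $\langle v,x_0\rangle$ misses $W$. Note that $f(v)\ne0$.

\medskip\noindent\textbf{The binomial line.}
Let $\bt$ be obtained from $\hat\bff_{\hat v}$ by deleting $f^{(d)}(v;x)=f(x)$. This system is defined over $K$ and has type $\bm^1-\be_d$. By Lemma~\ref{l:basic}\ref{i:drop} we have $s(\bt)\le\varepsilon-1$, so $K$-points are dense in $\Vb(\bt)$ by Lemma~\ref{l:elem}\ref{i:sing}.

The point $v$ is not in $\Vb(\bt)$, since $f^{(1)}(v;v)=d\,f(v)\ne0$. The points $x\in\Vb(\bt)$ for which $\langle v,x\rangle$ misses $W$ form an open set containing $x_0$. Choose a $K$-point $x$ in this set. The line $\langle v,x\rangle$ lies in $Z$, and on it
\[
f(\alpha v+\beta x)=\alpha^df(v)+\beta^df(x).
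\]
Extracting a $d$th root gives a $K$-point of $X\setminus W$.
\end{proof}

\subsection{Iterative formulas}
The recursion in the next proposition is the one solved in \cite[\S5.4]{GW}. We verify the solution for completeness.

\begin{prop}\label{p:P}
In characteristic $0$, we have $h(0,m_2,m_3,m_4)\le P(m_2,m_3,m_4)$.
\end{prop}
\begin{proof}
Abbreviate $h(0,x,y,z)$ to $h[x,y,z]$. Lemmas~\ref{l:low} and~\ref{l:elem}\ref{i:lin} give $h[0,0,0]=0$, $h[1,0,0]\le1$, and
\begin{align*}
h[x+2,0,0]&\le h[x,0,0]+2x+2,\\
h[x,y+1,0]&\le h[x+y,y,0]+x+y+1,\\
h[x,y,z+1]&\le h[x+y+z,y+z,z]+x+y+z+1.
\end{align*}
The first inequality gives $h[x,0,0]\le\lceil x^2/2\rceil$.

In the second, $x+\binom y2$ takes the same value at the two arguments of $h$, while $\frac13y(y^2+3x+2)$ differs by $x+y+1$. By induction on $y$,
\[
h[x,y,0]\le\Big\lceil\tfrac12\big(x+\tbinom y2\big)^2\Big\rceil+\tfrac13y(y^2+3x+2).
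\]

In the third, the quantities $a=y+\binom z2$ and $b=x+yz+2\binom{z+1}3$ take the same values at the two arguments of $h$. The quantity $xz+y\binom{z+1}2+\frac18z(z+3)(z^2-z+2)$ differs by $x+y+z+1$. Induction on $z$ now gives \eqref{e:P}.
\end{proof}

\begin{prop}\label{p:all}
With $c$ as in Theorem~\ref{t:all}, every type satisfies $h(\bm)\le m_1+c\,\phi(u_2(\bm))$.
\end{prop}
\begin{proof}
We induct on $(\dots,m_3,m_2)$, ordered lexicographically from the highest degree. By Lemma~\ref{l:elem}\ref{i:lin}, we may assume that $m_1=0$ and $\bm\ne\mathbf0$. Let $d$ be the highest degree present, and put $r=|\bm|$ and $u=u_2(\bm)$. If $d=2$ and the characteristic is $0$, the claim follows from Proposition~\ref{p:P}.

In all other cases we apply Lemma~\ref{l:high}. The type $\bm^1-\be_d$ precedes $\bm$ and contains $r$ linear forms. By induction and Lemma~\ref{l:comb}\ref{i:c3},
\[
h(\bm)\le r+c\,\phi(u-1)+\varepsilon=c\,\phi(u)+r+\varepsilon-c(u+1).
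\]
It remains to see that $r+\varepsilon\le c(u+1)$, and this follows from Lemma~\ref{l:comb}\ref{i:c2}. In characteristic $0$ we have $d\ge3$, so $r+2\le u+1$. In characteristic $p$ we have $r+\varepsilon=3r+|\bm^1|\le5u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:points}]
Combine Proposition~\ref{p:P} with Lemma~\ref{l:elem}\ref{i:sing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:planes}]
Let $\bm=(0,m_2,m_3,m_4)$. By \eqref{e:mj}, Lemma~\ref{l:elem}\ref{i:lin} and Proposition~\ref{p:P}, the hypothesis implies $N\ge h(\bm^j)+j$. Apply Lemma~\ref{l:planes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:all}]
Proposition~\ref{p:all} and Lemma~\ref{l:comb}\ref{i:c1} give $h(\bm)\le c\,u_1(\bm)\le2c(r/2+1)^{2^{d-1}}$. Apply Lemma~\ref{l:elem}\ref{i:sing}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:wooley}]
We reduce to complete intersections as in \cite{Wooley2016}. Put $\delta=\deg X$ and replace $\Pb^N$ by the linear span of $X$. The codimension $r$ of $X$ is then at most $\delta-1$, and we may assume that $r\ge1$.

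By \cite[Corollary 3]{BEL}, a smooth irreducible subvariety of $\Pb^N$ of degree $\delta$ and codimension $r$ is a complete intersection if $N\ge2r\delta$. This applies here, since $N\ge2^{2^\delta}\ge2\delta(\delta-1)$. The ideal of $X$ is defined over $k$, so it is generated by $r$ forms over $k$. Their degrees are at least $2$ and have product $\delta$. If $d$ is the largest degree, then $d+r-1\le\delta$, and so
\[
2\Big(\frac r2+1\Big)^{2^{d-1}}\le2^{1+r2^{d-1}}\le2^{1+2^{\delta-1}}\le2^{2^\delta}\le N.
\]
Theorem~\ref{t:all} applies with $s=-1$.
\end{proof}

\end{document}
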